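\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Smooth rigid reference frames with almost arbitrary motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rigid reference frames of Llosa and Soler carry a spatial metric of constant curvature that is a constriction of the radar metric. Their existence was known locally, for analytic data. We show that they exist in smooth spacetimes, on arbitrarily large compact regions, and with a velocity field uniformly close to that of any given motion. Any finite number of the given worldlines can be kept exactly, each with a prescribed vorticity.
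\end{abstract}

\section{Introduction}

A laboratory is usually described as if its parts kept their mutual distances and could be moved around without changing shape. Newtonian kinematics accommodates this easily: the space of reference is Euclidean, and both the motion of its origin and its angular velocity are free. In relativity, the obvious distance between neighbouring worldlines of a congruence with unit velocity $u$ is given by the radar or Fermat metric $\hat g=g+\theta\otimes\theta$, where $\theta=g(u,\_\,)$. Born's requirement \cite{Born} that $\hat g$ be preserved overdetermines $u$. Even in flat spacetime, a rotating Born-rigid motion has to be stationary \cite{HN}.

Llosa and Soler \cite{LS} proposed to ask for rigidity and constant curvature of a second spatial metric $\overline g$, related to the Fermat metric by a {\em constriction}:
\begin{equation}\label{con}
\overline g=\varphi\,(\hat g+\epsilon\,\mu\otimes\mu),\qquad \varphi>0,\quad \langle\mu,u\rangle=0,\quad \epsilon=\pm1 .
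\end{equation}
Their main conclusion is that a frame of this kind can be found through any worldline, with any vorticity on it. Like the earlier theorem on Riemannian 3-metrics in \cite{CLS}, the proof rests on the Cauchy-Kovalevskaya theorem. The spacetime and the worldline must therefore be analytic, and the frame is obtained only near a Cauchy hypersurface. The freedom of the vorticity is argued by inspecting the free data. In that setting, a relation $\|\mu\|^2=\Psi(\varphi)$ may also be imposed.

Some stationary examples were later worked out by Soler \cite{So}. Llosa, Molina and Soler \cite{LMS} studied a different weakening of Born's condition, again locally and for analytic data. Other proposals use generalized Fermi-Walker coordinates in flat spacetime \cite{Ll}, or require rigidity only of a two-parameter family of worldlines \cite{EMM}. We know of no published existence theorem for (\ref{con}) in a general smooth spacetime.

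Our aim is to remove both analyticity and locality, and to find out how large the class of these frames is. Take any smooth timelike congruence, any compact subset of a chart adapted to it, and finitely many of its worldlines with an arbitrary vorticity assigned on each. Theorem \ref{t1} provides a smooth rigid frame on the whole compact set, with any prescribed constant curvature, that satisfies (\ref{con}). Its velocity is uniformly as close as we wish to the given one, and it contains the chosen worldlines with the assigned vorticities. Theorem \ref{t2} adds that, near one worldline, $\overline g$ can be made arbitrarily close to $\hat g$. We obtain the sign $\epsilon=+1$. We do not impose the optional relation $\|\mu\|^2=\Psi(\varphi)$, except on the worldline in Theorem \ref{t2}.

The construction starts with a corrugation in the sense of Nash and Kuiper \cite{NK,CDS}; loops on a hyperbola, as used here, also occur in Boukholkhal's work on spacelike embeddings \cite{Bo}. A corrugation only gives an approximate solution. We correct it with the Nash-Moser theorem \cite{Ham}, which DeTurck and Yang \cite{DY} used to remove analyticity from the problem of orthogonal coordinates. As in Nash's embedding theorem and Gromov's theory of underdetermined systems \cite{Gr}, one component of the correction is found algebraically. The difficulty is that its coefficient vanishes wherever the corrugation turns back. We deal with this by solving the equations to infinite order on those hypersurfaces, and then treating each layer between them separately.

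Section \ref{S2} turns (\ref{con}) into an evolution equation with one free function. Section \ref{S3} solves this equation and derives the existence theorems. Three auxiliary lemmas are proved in the appendices.

\section{The geometry of constricted congruences \label{S2}}

All objects are $C^\infty$, and $g$ has signature $-+++$. A chart $(x^0,x)$, with $x=(x^1,x^2,x^3)$ and with any open subset of $\R^4$ as its range, is {\em adapted} to a congruence if $\partial_0$ is a positive multiple of $u$. For $\xi,\xi'$ orthogonal to $u$, the vorticity is $\Theta(\xi,\xi')=g(\nabla_\xi u,\xi')-g(\nabla_{\xi'}u,\xi)$, and the strain rate is the corresponding sum.

\subsection{Congruences given by their labels}

\begin{definition}
A {\em constriction frame of curvature $k$} is a timelike congruence with an adapted chart $(x^0,X)$, together with a Riemannian metric $g_3$ of constant curvature $k$ on the range of $X$, such that $\overline g:=X^\ast g_3$ satisfies (\ref{con}) with $\epsilon=+1$.
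\end{definition}

Being a pull-back, $\overline g$ satisfies ${\cal L}(u)\overline g=0$. With the time scale $\theta$, a constriction frame is thus a rigid frame with free mobility in the sense of \cite{LS}.

We take the labels $X$ as the unknowns. For a map $X$ into $\R^3$, put $\gamma^{ab}:=g^{-1}(dX^a,dX^b)$. The equation to be solved is
\begin{equation}\label{main}
\gamma=\lambda I+n\otimes n\qquad\mbox{for some smooth } \lambda>0 \mbox{ and } n\in\R^3 .
\end{equation}

\begin{lemma}\label{l1}
If (\ref{main}) holds, the fibres of $X$ form a timelike congruence and
$$\delta_{ab}\,dX^a\otimes dX^b=\lambda(\hat g+\mu\otimes\mu),\qquad \mu=\frac{n\cdot dX}{\sqrt{\lambda(\lambda+|n|^2)}},\qquad \|\mu\|^2=\frac{|n|^2}{\lambda}.$$
\end{lemma}

Indeed, since $\gamma>0$, the $dX^a$ span a spacelike 3-space. Their common kernel is timelike, and $\hat g=(\gamma^{-1})_{ab}\,dX^a\otimes dX^b$. It remains to use $\lambda\gamma^{-1}=I-n\otimes n/(\lambda+|n|^2)$. \hfill$\Box$

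\medskip
The metric $g_3=(1+k|X|^2/4)^{-2}\delta_{ab}\,dX^a\otimes dX^b$ has curvature $k$, and a bounded $X$ can be multiplied by a constant so that $1+k|X|^2/4>0$. Hence a bounded solution of (\ref{main}) that is part of a chart gives a constriction frame for every $k$.

\begin{lemma}\label{l2}
Let $\gamma>0$. The vorticity and strain rate on a fibre ${\cal C}$ are determined by the covectors $dX^a$ along ${\cal C}$, and do not change under a constant invertible linear transformation of these. For any spatial 2-form $\Theta$ along ${\cal C}$, there is an orthonormal spatial coframe $\omega^a$ such that $dX^a=\omega^a$ yields vorticity $\Theta$ and zero strain rate.
\end{lemma}

Indeed, differentiating $dX^a(u)=0$ and using the symmetry of the Hessian gives $dX^a(\nabla_\xi u)=-(\nabla_udX^a)(\xi)$. As $dX$ is injective on $u^\perp$, the first claim follows. For the second, solve $(\nabla_u\omega^a)(\xi)=-\frac12\Theta(\xi,\omega^{a\sharp})$ for $\xi\perp u$. This linear transport law preserves orthonormality. \hfill$\Box$

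\subsection{The constriction hyperbola \label{SS22}}

Let $(t,y)$, $y=(y^1,y^2,y^3)$, be coordinates on a neighbourhood of a compact rectangular box $B=J\times Q$, with $dt$ spacelike. Equation (\ref{main}) is conformally invariant, so in solving it we may assume that $g^{-1}(dt,dt)=1$. Then
$$g^{-1}=\nu\otimes\nu+h^{ij}\partial_i\otimes\partial_j,\qquad \nu=\partial_t+\nu^i\partial_i,$$
where $\partial_i=\partial/\partial y^i$ and $h$ has signature $-++$. Consequently,
\begin{equation}\label{split}
\gamma=H+\nu X\otimes\nu X,\qquad H:=PhP^T,\qquad P:=\partial_yX .
\end{equation}
A subscript $0$ will mark the quantities belonging to a map $X_0$, and $\beta_0:=\nu X_0$.

\begin{definition}
A map $X_0$ is {\em admissible} on $B$ if, on a neighbourhood of $B$:
\begin{itemize}
\item[(a)] $\gamma_0>0$, and its least eigenvalue $\lambda_0$ is simple, with unit eigenvector $e_0$;
\item[(b)] the vector field $T_0:=\sum_a e_0^a\,{\rm grad}\,X_0^a$ satisfies $T_0t=0$ and $T_0y^1>0$.
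\end{itemize}
\end{definition}

\begin{lemma}\label{l3}
If $X_0$ is admissible, there are smooth, nonzero, mutually orthogonal vectors $p,q\perp e_0$ and smooth functions $r>1$, $\vartheta_\ast$ such that
$$H_0=\lambda_0I-p\otimes p+q\otimes q,\qquad \beta_0=r\,(p\cosh\vartheta_\ast+q\sinh\vartheta_\ast).$$
\end{lemma}

Indeed, $e_0\cdot\beta_0=T_0t=0$, so $H_0e_0=\lambda_0e_0$. Because of the signature of $h$, $H_0$ has an eigenvalue $\le0$. It also has an eigenvalue $>\lambda_0$, since it agrees with $\gamma_0$ on vectors orthogonal to $\beta_0$. This gives $p$ and $q$, whose signs can be chosen smoothly on a box. Write $\beta_0=b_1p+b_2q$. In the basis $p,q$, the positive form $\gamma_0-\lambda_0I$ on $e_0^\perp$ has determinant $b_1^2-b_2^2-1$. We choose the sign of $p$ so that $b_1>0$. \hfill$\Box$

\medskip
For symmetric $H$ near $H_0$, the middle eigenvalue $\lambda$, its unit eigenvector $e$, and orthogonal vectors $p,q$ with $H=\lambda I-p\otimes p+q\otimes q$ depend smoothly on $H$. For $\vartheta\in\R$ we define
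$$\beta:=p\cosh\vartheta+q\sinh\vartheta,\qquad n:=p\sinh\vartheta+q\cosh\vartheta,\qquad
m:=\frac{p\cosh\vartheta}{|p|^2}-\frac{q\sinh\vartheta}{|q|^2}.$$
These vectors are orthogonal to $e$, and
\begin{equation}\label{alg}
\begin{gathered}
H+\beta\otimes\beta=\lambda I+n\otimes n,\qquad \partial_\vartheta\beta=n\neq0,\\
m\cdot\beta=1,\qquad m\cdot n=0,\qquad n\cdot\partial_\vartheta m=-1 .
\end{gathered}
\end{equation}
By (\ref{split}), every solution $(X,\vartheta)$ of
\begin{equation}\label{evol}
\nu X=\beta(H,\vartheta)
\end{equation}
solves (\ref{main}). Thus $\nu X$ must lie on a branch of a hyperbola. By Lemma \ref{l3}, $\beta_0$ lies in the convex region bounded by this branch.

We shall need the variation of $\beta$ under a variation $(\dot X,\dot\vartheta)$. For $w\in\R^3$, let $D_w:=\sum_a w^aP^a_ih^{ij}\partial_j$, so that $w\cdot\dot Hw'=w\cdot D_{w'}\dot X+w'\cdot D_w\dot X$. Vary the first identity (\ref{alg}) and contract it with $(e,e)$, $(e,m)$ and $(m,m)$. This gives $\dot\lambda=e\cdot\dot He$ and
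\begin{equation}\label{var}
e\cdot\dot\beta=-e\cdot D_m\dot X-m\cdot D_e\dot X,\qquad
m\cdot\dot\beta=-m\cdot D_m\dot X+|m|^2\,e\cdot D_e\dot X .
\end{equation}
These formulas hold whether or not (\ref{evol}) is satisfied.

\section{Rigid spatial metrics obtained by corrugation \label{S3}}

Let $X_0$ be admissible on $B$, and write $X=X_0+Z$. Equation (\ref{evol}) becomes
\begin{equation}\label{eqZ}
\beta_0+\nu Z-\beta(H,\vartheta)=0,\qquad P=P_0+\partial_yZ .
\end{equation}
From now on we regard $\beta_0$, $P_0$, $h$ and $\nu^i$ simply as given coefficients. We compose them with a smooth map from a large torus $\T^3$ into a neighbourhood of $Q$ that is the identity on $Q$. They become periodic in $y$, while Lemma \ref{l3} and the inequality $T_0y^1>0$ remain valid. The variable $t$ ranges over a neighbourhood of $J$.

\subsection{The differential system in two scales}

Let $\eta$ be a small parameter and $M:=I-(1-\eta)\,e_0\otimes e_0$. We look for $Z=\eta MU$ and $\vartheta$, where $U$ and $\vartheta$ are functions of $(t,y,\tau)$ evaluated at $\tau=t/\eta$. Multiplied by $M^{-1}$, equation (\ref{eqZ}) reads
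\begin{equation}\label{prof}
\begin{gathered}
{\cal F}(U,\vartheta):=(\partial_\tau+\eta\nu)U+{\cal G}=0,\\
{\cal G}:=M^{-1}\left[\beta_0+\eta(\nu M)U-\beta(H,\vartheta)\right].
\end{gathered}
\end{equation}
The only singular part of $M^{-1}$ is $\eta^{-1}e_0\otimes e_0$, and at $\eta=0$ the bracket is orthogonal to $e_0$. Therefore ${\cal G}$ is a smooth function of $(t,y,\eta,U,\partial_yU,\vartheta)$, also at $\eta=0$.

Write $U=U^\perp+\alpha e_0$ with $U^\perp\perp e_0$. By (\ref{var}), the system at $\eta=0$ is
\begin{equation}\label{lim}
\begin{gathered}
\partial_\tau U^\perp=\beta(H_0,\vartheta)-\beta_0,\\
\partial_\tau\alpha=(\nu e_0)\cdot U^\perp-e_0\cdot D_mU^\perp-m\cdot D_{e_0}U^\perp .
\end{gathered}
\end{equation}
The Bessel function $I_0(R)=\int_0^1\cosh(R\cos\pi\tau)\,d\tau$ has positive derivative for $R>0$ and increases from $1$ to $\infty$. Define the smooth function $R>0$ by $I_0(R)=r$, and put
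\begin{equation}\label{loop}
\vartheta_0:=\vartheta_\ast-R\cos\pi\tau .
\end{equation}
Let $U_0$ be the solution of (\ref{lim}) for $\vartheta=\vartheta_0$ that vanishes at $\tau=0$. The first right hand side is even and 2-periodic in $\tau$, and has zero mean by Lemma \ref{l3}. Thus $U_0^\perp$ is odd and 2-periodic. The second right hand side is then odd and periodic, so $\alpha$ is periodic too. Hence $U_0$ is 2-periodic and vanishes for $\tau\in2\Z$.

\subsection{The linearized system}

At any $(U,\vartheta)$, we introduce
$$Y:=\partial_\tau+\eta(\nu+D_m),\qquad T:=D_e,\qquad \kappa:=\eta^2|m|^2,\qquad A:=M^{-1}(\eta e,\beta,n),$$
where $(\eta e,\beta,n)$ is the matrix with these three columns. The $e_0$-component of each column vanishes at $\eta=0$, so $A$ is smooth in $\eta$. At $\eta=0$ its columns are $e_0$ and, modulo $e_0$, $\beta$ and $n$. It is therefore invertible for small $\eta$.

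Write the variations as $\dot U=A(a,b,s)^T$ and $\dot{\cal F}=A(f_1,f_2,f_3)^T$. Then $\dot Z=\eta V$ with $V=\eta ae+b\beta+sn$, and (\ref{var}) gives
$$f_1=\eta^{-1}e\cdot YV+m\cdot TV,\qquad f_2=m\cdot YV-\eta|m|^2e\cdot TV .$$
Since $e\cdot V=\eta a$ and $m\cdot V=b$, we obtain
\begin{equation}\label{lin}
\begin{aligned}
f_1&=Ya+Tb-V\cdot(\eta^{-1}Ye+Tm)&&=:{\cal A}_1(a,b)+\sigma_1s,\\
f_2&=Yb-\kappa Ta-V\cdot(Ym-\eta|m|^2Te)&&=:{\cal A}_2(a,b)+\sigma_2s .
\end{aligned}
\end{equation}
No derivative of $s$ occurs. The variation $\dot\vartheta$ enters only in $f_3$, through the term $-\dot\vartheta$.

We have $e=e_0+\eta e'$ with $e'$ smooth, and $Ye_0=\eta(\nu+D_m)e_0$. Hence $\eta^{-1}Ye$ is regular at $\eta=0$. All the coefficients in (\ref{lin}) are thus smooth functions of $(t,y,\eta)$ and of finitely many derivatives of $(U,\vartheta)$, and (\ref{lin}) holds at $\eta=0$ by continuity. By (\ref{alg}) and $H=H_0+O(\eta)$,
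\begin{equation}\label{sig}
\sigma_2=\partial_\tau\vartheta+\eta\,{\cal S},
\end{equation}
where ${\cal S}$ involves only $\vartheta$, $U$, $\partial_\tau U$ and their derivatives in $(t,y)$.

To eliminate $s$, we use the operator ${\cal A}:=\sigma_2{\cal A}_1-\sigma_1{\cal A}_2$. Put
$$\Sigma:=(\sigma_2,\ \eta|m|\sigma_1),\qquad |\Sigma|^2=\sigma_2^2+\kappa\sigma_1^2 .$$
For any function $\psi$,
\begin{align}
{\cal A}(\sigma_2\psi,-\kappa\sigma_1\psi)&=|\Sigma|^2\,Y\psi+(\Sigma\cdot w)\,\psi,\label{endeq}\\
{\cal A}(\sigma_1\psi,\ \sigma_2\psi)&=|\Sigma|^2\,T\psi+c\,\psi,\label{mideq}
\end{align}
where $w\in\R^2$ and $c$ are again smooth differential expressions. Indeed, the terms in $T\psi$ cancel in (\ref{endeq}), and those in $Y\psi$ cancel in (\ref{mideq}). The coefficient of $\psi$ in (\ref{endeq}) is ${\cal A}(\sigma_2,-\kappa\sigma_1)$. It has the form $\Sigma\cdot w$ because each term of ${\cal A}_2(\sigma_2,-\kappa\sigma_1)$ contains a factor $\sigma_2$ or $\eta^2$.

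\subsection{The data on the turning hypersurfaces}

The loop (\ref{loop}) turns back at $\tau\in\Z$. We say that a function is {\em flat} on a hypersurface if it vanishes there with all its derivatives.

\begin{proposition}\label{p1}
For small $|\eta|$, there are smooth functions $U,\vartheta$ of $(t,y,\tau,\eta)$, 2-periodic in $\tau$, such that:
\begin{itemize}
\item[(a)] $(U,\vartheta)=(U_0,\vartheta_0)$ whenever $\eta=0$ or $\tau\in\Z$;
\item[(b)] ${\cal F}(U,\vartheta)$ is flat on $\tau\in\Z$ and vanishes for $\eta=0$;
\item[(c)] $\sigma_2/\sin\pi\tau$ is smooth and positive.
\end{itemize}
\end{proposition}

\paragraph{Proof:}
On $\tau=j$, for $j=0,1$, prescribe $U=U_0$ and $\vartheta=\vartheta_0$. Equation (\ref{prof}) then prescribes $\partial_\tau U$ there, and so determines the value ${\cal S}_j(t,y,\eta)$ of ${\cal S}$. Choose $\vartheta=\vartheta_0+\eta\vartheta_1$, with $\vartheta_1$ periodic and equal to $-(\tau-j){\cal S}_j$ near $\tau=j$.

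With this $\vartheta$, repeated differentiation of (\ref{prof}) determines all the derivatives $\partial_\tau^lU$ on $\tau=j$ as smooth functions of $(t,y,\eta)$. At $\eta=0$ they agree with those of $U_0$. By Borel's lemma, they are the derivatives of a smooth periodic function $U=U_0+\eta U_1$. This proves (a) and (b). By (\ref{sig}), $\sigma_2$ vanishes for $\tau\in\Z$, and it equals $\pi R\sin\pi\tau$ at $\eta=0$. Hence (c) holds for small $|\eta|$. \hfill$\Box$

\subsection{The solution between two turning hypersurfaces}

We use the following results from \cite{Ham}, with the grading given by the $C^l$ norms $|\cdot|_l$.
\begin{itemize}
\item The smooth functions on a compact manifold that are flat on its boundary form a tame Fr\'echet space (\S II.1.3).
\item Nonlinear differential operators, and compositions of smooth tame maps, are smooth tame (\S II.2).
\item If a smooth tame family of linear maps has a continuous tame family of inverses, the latter is smooth tame (Theorem II.3.1.1).
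\item A smooth tame map between tame spaces, whose derivative has a smooth tame family of right inverses, is locally surjective (Theorem III.1.1.3).
\end{itemize}

Fix $j\in\{0,1\}$, and let ${\cal E}$ be the space of smooth functions on $[j,j+1]\times\T^3$ that are flat on the boundary. For $\xi=(t_0,\eta)$, we identify this manifold with the layer $t=t_0+\eta(\tau-j)$, to which $\partial_\tau+\eta\nu$, $Y$ and $T$ are tangent.

Cut the circle of $y^1$ at a point outside the range of $Q$. Choose a function $\rho(y^1)$ that vanishes near the cut and equals $1$ near the range of $Q$. Choose also $\chi(y^1)$, vanishing on $Q$ and equal to $1$ on ${\rm supp}(1-\rho)$. With $U,\vartheta$ as in Proposition \ref{p1}, define on the layer
$$\Phi(\xi,U',\vartheta',z):={\cal F}(U+U',\vartheta+\vartheta')-\chi z,\qquad U',z\in{\cal E}^3,\quad\vartheta'\in{\cal E}.$$
By Proposition \ref{p1}(b), $\Phi$ is a smooth tame map into ${\cal E}^3$, and it vanishes at $\eta=0$, $(U',\vartheta',z)=0$. The auxiliary unknown $z$ has no effect over $Q$.

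\begin{proposition}\label{p2}
Near each point with $\eta=0$ and $(U',\vartheta',z)=0$, the derivative of $\Phi$ with respect to $(U',\vartheta',z)$ has a smooth tame family of right inverses.
\end{proposition}

\paragraph{Proof:}
We write the proof for $j=0$; the case $j=1$ differs only by a shift of $\tau$. A flat change of $(U,\vartheta)$ changes $\sigma_2$ by a flat function, and division by $\sin\pi\tau$ is a tame linear map on ${\cal E}$. In a neighbourhood of the given point, therefore, $|\sigma_2/\sin\pi\tau|$ is bounded away from zero, and division by $\sigma_2$ is a smooth tame operation on ${\cal E}$. We may also assume that $Ty^1$ has a positive lower bound there, since $T=T_0$ at $\eta=0$.

Let the right hand side be $A(f_1,f_2,f_3)^T$ with $f_i\in{\cal E}$, and put $F:=\sigma_2f_1-\sigma_1f_2$. We first solve ${\cal A}(a,b)=F$ outside ${\rm supp}(1-\rho)$.

We have $|\Sigma|\ge|\sigma_2|\ge C^{-1}\sin\pi\tau$. By Lemma \ref{lA} in Appendix A, the equation
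$$|\Sigma|^2Y\psi+(\Sigma\cdot w)\psi=F$$
has a unique solution $\psi_0$ on $0\le\tau\le3/4$ that is flat at $\tau=0$. Likewise it has a unique solution $\psi_1$ on $1/4\le\tau\le1$ that is flat at $\tau=1$. Let $\zeta(\tau)$ equal $1$ for $\tau\le1/3$ and $0$ for $\tau\ge2/3$, and put $\psi:=\zeta\psi_0+(1-\zeta)\psi_1\in{\cal E}$. By (\ref{endeq}), the remainder
$$F':=F-{\cal A}(\sigma_2\psi,-\kappa\sigma_1\psi)=-|\Sigma|^2\,(\partial_\tau\zeta)\,(\psi_0-\psi_1)$$
is supported in $1/3\le\tau\le2/3$.

On $1/4\le\tau\le3/4$ we now solve $|\Sigma|^2T\psi'+c\psi'=\rho F'$, starting from zero data at the cut and advancing in $y^1$. After division by $|\Sigma|^2Ty^1$, this is a regular case of Lemma \ref{lA}, with $y^1$ as the evolution variable. As $T\tau=0$, the solution is supported in $1/3\le\tau\le2/3$. Thus $\rho\psi'$ extends by zero to an element of ${\cal E}$. By (\ref{mideq}), the pair
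$$a:=\sigma_2\psi+\sigma_1\rho\psi',\qquad b:=-\kappa\sigma_1\psi+\sigma_2\rho\psi'$$
satisfies ${\cal A}(a,b)=F$ outside ${\rm supp}(1-\rho)$.

Next put $s:=(f_2-{\cal A}_2(a,b))/\sigma_2\in{\cal E}$. The second equation (\ref{lin}) then holds everywhere, and the first holds outside ${\rm supp}(1-\rho)$. Take $\dot U'=A(a,b,s)^T$, and choose $\dot\vartheta'\in{\cal E}$ algebraically so as to produce $f_3$. The remaining error belongs to ${\cal E}^3$ and is supported where $\chi=1$, so it is cancelled by $\dot z$.

Every step is linear in the $f_i$. The three solution operators used are inverses of smooth tame families of linear maps $L$, and they are tame by Lemma \ref{lA}. They are continuous because $L^{-1}-\tilde L^{-1}=L^{-1}(\tilde L-L)\tilde L^{-1}$. Hence they are smooth tame, and so is the whole construction. \hfill$\Box$

\begin{proposition}\label{p3}
Let $X_0$ be admissible on $B$, and let $\varepsilon'>0$. For every sufficiently small $\eta>0$ there is a smooth solution $X$ of (\ref{main}) on $B$, with $n\ne0$, such that
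\begin{equation}\label{close}
|X-X_0|+|dX-dX_0-v\otimes dt|<\varepsilon',\qquad v:=\beta(H_0,\vartheta_0)|_{\tau=t/\eta}-\beta_0 .
\end{equation}
The left hand side of this inequality vanishes on the hypersurfaces $t\in2\eta\Z$.
\end{proposition}

\paragraph{Proof:}
By Proposition \ref{p2}, the map $(\xi,U',\vartheta',z)\mapsto(\xi,\Phi)$ has a smooth tame family of right inverses for its derivative. We restrict it to an arbitrarily small $C^1$ ball in $(U',\vartheta',z)$ and apply local surjectivity. It follows that $\Phi=0$ has a solution in that ball for every $\xi$ near a given $(t_\ast,0)$. By compactness, the same holds for all $t_0$ in a compact neighbourhood of $J$, all sufficiently small $\eta$ and both values of $j$.

Fix such an $\eta>0$. On each layer $i\eta\le t\le(i+1)\eta$ that meets $B$, use the solution with $t_0=i\eta$ and $j\equiv i$ modulo 2, and set
$$X=X_0+\eta M(U+U').$$
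The corrections $U',\vartheta'$ are flat on the faces of the layers, so $X$ and $\vartheta+\vartheta'$ are smooth across them. As $\chi=0$ on $Q$, they solve (\ref{evol}) on $B$.

Both $X-X_0$ and its $y$-derivatives are $O(\eta)$. Also, $\nu X=\beta(H,\vartheta+\vartheta')$, with $H-H_0$ and $\vartheta-\vartheta_0$ of order $\eta$ and $\vartheta'$ as small as we wish. This proves (\ref{close}). On $t\in2\eta\Z$ we have $U+U'=U_0=0$ and $\vartheta+\vartheta'=\vartheta_0$. There $X=X_0$, $H=H_0$ and $\nu X=\beta_0+v$. \hfill$\Box$

\subsection{The existence theorems}

We can now state the main result. Velocities are compared in any fixed Riemannian metric.

\begin{theorem}\label{t1}
Let $({\cal V}_4,g)$ be a smooth spacetime domain covered by a chart adapted to a smooth timelike congruence with unit velocity $u_0$. Let ${\cal K}\subset{\cal V}_4$ be compact, $k\in\R$ and $\varepsilon>0$. Let ${\cal C}_1,\dots,{\cal C}_N$ be worldlines of the congruence with distinct labels, and let $\Theta_j$ be any smooth spatial 2-form along ${\cal C}_j$. Then on a neighbourhood of ${\cal K}$ there is a smooth constriction frame of curvature $k$ such that:
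\begin{itemize}
\item[(a)] its unit velocity satisfies $|u-u_0|<\varepsilon$ on ${\cal K}$;
\item[(b)] within that neighbourhood, each ${\cal C}_j$ is a worldline of the frame, on which the vorticity is $\Theta_j$ and the strain rate is zero.
\end{itemize}
\end{theorem}

\paragraph{Proof:}
By Lemma \ref{lB} in Appendix B, we may work on $\R^4$, with a uniformly bounded metric, in a chart $(x^0,x)$ adapted to a velocity $u_1$ with $|u_1-u_0|<\varepsilon/2$ on ${\cal K}$. In this chart ${\cal C}_j$ is the line $x=(0,0,2j)$. Along it, the $dx^a$ are orthonormal and yield vorticity $\Theta_j$ and zero strain rate.

For small $\delta>0$, take
\begin{equation}\label{X0}
X_0:=(\delta x^1,x^2,x^3).
\end{equation}
The eigenvalues of $\gamma_0$ are those of the form $\delta^2(dx^1)^2+(dx^2)^2+(dx^3)^2$ on $u_1^\perp$ relative to $g$, and $T_0$ is an eigenvector of this form for the least eigenvalue. The form is smooth in $\delta^2$. At $\delta=0$ its least eigenvalue is zero and simple, with an eigenvector that annihilates $x^2$ and $x^3$. Hence, for small $\delta$, $\lambda_0$ is simple and comparable to $\delta^2$. Moreover, $T_0/(T_0x^1)$ is a bounded vector field that depends smoothly on $\delta^2$.

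Define $t$ by $T_0t=0$, with $t=x^3$ on the hypersurface $x^1=0$. Smooth dependence of the flow on $\delta^2$ gives
\begin{equation}\label{phase}
t=x^3+O(\delta^2)
\end{equation}
on compact sets, together with all derivatives. Put $y=(x^1,x^2,x^0)$. For small $\delta$, $dt$ is spacelike and $(t,y)$ is a chart near a large box $B$. We choose $B$ to contain a closed cube of the coordinates $(x^0,x)$ that has ${\cal K}$ in its interior. With the sign of $e_0$ suitably chosen, $X_0$ is admissible on $B$.

By Lemma \ref{lC} in Appendix C, the kernel of $dX_0+v\otimes dt$ is spanned by a vector $u_1+O(\delta)$, uniformly in $\tau$. We fix $\delta$ small, then $\varepsilon'$ small, and apply Proposition \ref{p3} with $1/\eta$ a large integer. The linear maps $dX_0+v\otimes dt$ have rank 3 and range over a compact set independent of $\eta$. By (\ref{close}), the velocity $u$ of the fibres of $X$ is therefore as close to $u_1$ as we wish. This gives (a), and also $dx^0(u)>0$.

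For each $x^0$, the map $x\mapsto X$ is thus a local diffeomorphism on a cube, uniformly close to the linear map (\ref{X0}). Its Jacobian has constant sign, and its degree is one at points of the image cube not too near the boundary. Each such point has exactly one preimage. Hence $(x^0,X)$ is an adapted chart near ${\cal K}$, and Lemma \ref{l1} and the remark after it give the frame.

Finally, ${\cal C}_j$ lies in $x^1=0$, so $t=2j\in2\eta\Z$ on it. There $X=X_0$ is constant, and ${\cal C}_j$ is a worldline of the frame. On ${\cal C}_j$ we have $\gamma_0={\rm diag}(\delta^2,1,1)$, so $T_0$ is parallel to ${\rm grad}\,x^1$ and annihilates $x^3$. It follows that
\begin{equation}\label{onC}
dt=dx^3,\qquad \beta_0=(0,0,1),\qquad H_0={\rm diag}(\delta^2,1,0)\qquad\mbox{on }{\cal C}_j .
\end{equation}
In particular, $v$ is constant along ${\cal C}_j$. The covectors $dX=dX_0+v\otimes dx^3$ are then constant linear combinations of the $dx^a$, and (b) follows from Lemma \ref{l2}. \hfill$\Box$

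\begin{corollary}\label{c1}
Let a smooth globally hyperbolic spacetime have a Cauchy surface diffeomorphic to an open subset of $\R^3$. Given finitely many disjoint, inextendible, smooth timelike curves, with arbitrary smooth vorticities on them, every compact set has a neighbourhood carrying a constriction frame of curvature $k$ that contains these curves with these vorticities.
\end{corollary}

Indeed, a partition of unity extends the future tangents of the curves to a global timelike vector field. Its integral curves meet each level of a smooth Cauchy temporal function \cite{BS} exactly once. This provides a global adapted chart, and Theorem \ref{t1} applies. \hfill$\Box$

\medskip
In Theorem \ref{t1} the constriction is in general large, because $\delta$ is small. Near a single worldline it can be made slight.

\begin{theorem}\label{t2}
Let ${\cal C}$ be a compact embedded segment of a smooth timelike curve in a smooth spacetime, and $\Theta$ a smooth spatial 2-form along it. Let $k\in\R$ and $\varphi_0,m_0>0$. On a neighbourhood of ${\cal C}$ there is a smooth constriction frame of curvature $k$ that contains ${\cal C}$, has vorticity $\Theta$ and zero strain rate on it, and satisfies $\varphi=\varphi_0$ and $\|\mu\|^2=m_0$ on ${\cal C}$.
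\end{theorem}

\paragraph{Proof:}
Take Fermi coordinates around ${\cal C}=\{x=0\}$ based on the coframe of Lemma \ref{l2}. Define $X_0$ and $t$ as in the previous proof, now with any $\delta\in(0,1)$. On ${\cal C}$ we have $\gamma_0={\rm diag}(\delta^2,1,1)$ and (\ref{onC}), so $X_0$ is admissible on a thin box around ${\cal C}$. Proposition \ref{p3} gives a solution $X$ with $X=0$ on ${\cal C}$ and, as before, with the required vorticity and strain rate. The map $(x^0,X)$ is injective and regular along ${\cal C}$, so it is a chart nearby.

On ${\cal C}$ we have $\lambda=|p|^2=\delta^2$, $|q|^2=1-\delta^2$, $\vartheta_\ast=0$, $I_0(R)=1/\delta$ and $\vartheta=-R$. By Lemma \ref{l1},
$$\|\mu\|^2=I_0(R)^2\cosh^2R-1 ,$$
which takes every positive value as $\delta$ runs over $(0,1)$. A constant rescaling of $X$, followed by shrinking the neighbourhood, adjusts $\varphi$ without changing $\mu$. \hfill$\Box$

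\section{Conclusion and outlook}

The existence of rigid frames with free mobility and a constricted Fermat metric does not depend on analyticity, and is not confined to small regions. In particular, the frames may follow observers whose acceleration or rotation is switched on and off, which analytic data exclude. Taking $\varphi_0=1$ and $m_0$ small in Theorem \ref{t2} makes $\overline g$ arbitrarily close to $\hat g$ in a sufficiently thin tube. Taking $m_0=\Psi(\varphi_0)$ enforces the relation of \cite{LS} on the worldline.

Llosa and Soler observed that one worldline and its vorticity do not determine their frame. Theorem \ref{t1} shows how far this indeterminacy goes: on compact subsets of an adapted chart, the frames are uniformly dense among all motions. By Corollary \ref{c1}, any finite set of observers who do not collide can be regarded as at rest in one Euclidean reference space. The form (\ref{con}) alone therefore cannot select an analogue of the Newtonian rigid motions. Some further requirement, such as a bound on $\|\mu\|$, is indispensable.

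Two questions remain open here. One is whether compact regions can be replaced by an entire spacetime. The other is whether $\|\mu\|^2=\Psi(\varphi)$ can be imposed throughout the frame for smooth data. That relation would add a third equation to (\ref{lin}), and $s$ could no longer be chosen algebraically. One would then face the complex vector field $Y+i\sqrt\kappa\,T$, which is in general of the kind in Lewy's non-solvable equation \cite{Lewy}. The present argument does not cover that case.

\section*{Appendix}

\subsection*{Appendix A: A singular transport equation}

\begin{lemma}\label{lA}
Let $K$ be a product of circles and compact intervals. On $[0,\ell]\times K$, with first coordinate $\tau$, let $Y=\partial_\tau+W$, where $W$ has components only along the circles. Let $\Sigma,w$ be smooth $\R^2$-valued functions, and suppose that $|(W,\Sigma,w)|_1\le C_0$ and $|\Sigma|\ge\tau/C_0$. For every smooth $F$ flat at $\tau=0$, the equation
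$$|\Sigma|^2Y\psi+(\Sigma\cdot w)\psi=F$$
has a unique smooth solution flat at $\tau=0$. There are an integer $d$ and constants $C_l$, depending only on $C_0$, $\ell$ and $K$, such that
\begin{equation}\label{tame}
|\psi|_l\le C_l\left(|F|_{l+d}+|(W,\Sigma,w)|_{l+1}\,|F|_d\right),\qquad l\ge1 .
\end{equation}
\end{lemma}

Regular transport equations are included, by taking $\Sigma=(1,0)$.

\paragraph{Proof:}
Write the equation as $Y\psi+E\psi=G$, where $E=\Sigma\cdot w/|\Sigma|^2$ and $G=F/|\Sigma|^2$. Then $|E|\le d_0/\tau$ for an integer $d_0$ depending on $C_0$. A solution of the homogeneous equation satisfies $|\psi(\tau)|\le(\tau/\tau')^{d_0}|\psi(\tau')|$ along a characteristic, for $\tau'<\tau$. Letting $\tau'\to0$ proves uniqueness among flat functions.

Suppose first that $F$ vanishes near $\tau=0$. Integration along the characteristics gives a smooth solution that also vanishes there. Fix $l\ge1$ and put
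$$d:=d_0+2,\qquad \Lambda:=1+|(W,\Sigma,w)|_{l+1}^{1/l},\qquad \varrho:=\Lambda+\frac1\tau,\qquad {\cal N}:=|F|_{l+d}+\Lambda^l|F|_d .$$
By interpolation, $|(W,\Sigma,w)|_{i+1}\le C\Lambda^i$ and $\Lambda^{l-i}|F|_{i+d}\le C{\cal N}$ for $0\le i\le l$. Since $|\Sigma|\ge\tau/C_0$, the chain rule gives
$$|\partial^\alpha E|\le C\tau^{-1}\varrho^{|\alpha|},\qquad \big|\partial^\alpha|\Sigma|^{-2}\big|\le C\tau^{-2}\varrho^{|\alpha|},\qquad|\alpha|\le l .$$
Taylor's formula gives $|\partial^\alpha F|\le C\tau^i|F|_{|\alpha|+i}$ for every $i$. Using it with $i=d$ and with $i=d+l-|\alpha|$, we find $|\partial^\alpha F|\le C\tau^d\varrho^{|\alpha|-l}{\cal N}$. Hence
$$|\partial^\alpha G|\le C\tau^{d_0}\varrho^{|\alpha|-l}{\cal N}.$$

Let $\psi^{(i)}$ be the array of all derivatives of $\psi$ of order $i$. We prove by induction on $i\le l$ that
\begin{equation}\label{ind}
|\psi^{(i)}|\le C\tau^{d_0+1}\varrho^{\,i-l}{\cal N}.
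\end{equation}
Differentiate the equation $i$ times. The terms with exactly one derivative on $W$ are bounded by $C|\psi^{(i)}|$. The terms with two or more derivatives on $W$, or at least one on $E$, contain only derivatives of $\psi$ of lower order. By the induction hypothesis and the bounds above,
$$|Y\psi^{(i)}|\le\left(\frac{d_0}\tau+C\right)|\psi^{(i)}|+C\tau^{d_0}\varrho^{\,i-l}{\cal N}.$$
The function $\varrho^{\,i-l}$ is nondecreasing in $\tau$. Gronwall's inequality along a characteristic therefore yields
$$|\psi^{(i)}|\le C{\cal N}\varrho^{\,i-l}\int_0^\tau(\tau/\tau')^{d_0}\,\tau'^{\,d_0}\,d\tau' ,$$
which is (\ref{ind}). As $\varrho\ge1$, (\ref{tame}) follows.

A general flat $F$ is a limit, in every $C^l$ norm, of functions vanishing near $\tau=0$. By (\ref{tame}), the corresponding solutions converge to a flat solution that obeys the same estimate. \hfill$\Box$

\subsection*{Appendix B: Preparation of the labels}

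\begin{lemma}\label{lB}
In the setting of Theorem \ref{t1}, the data can be changed away from ${\cal K}$ and extended so that there is a chart $(x^0,x)$ onto $\R^4$ with the following properties.
\begin{itemize}
\item[(a)] It is adapted to a unit timelike field $u_1$ arbitrarily close to $u_0$ on ${\cal K}$.
\item[(b)] The metric is Minkowskian for large $|x|$, and independent of $x^0$ for large $|x^0|$.
\item[(c)] ${\cal C}_j$ is the line $x=(0,0,2j)$. Along it, the $dx^a$ form the coframe that Lemma \ref{l2} associates with $\Theta_j$.
\end{itemize}
\end{lemma}

\paragraph{Proof:}
In the given chart, $g=-\theta\otimes\theta+\hat g_{ab}\,dx^a\otimes dx^b$, with $\theta(\partial_0)<0$ and $(\hat g_{ab})>0$. Such pairs $(\theta,\hat g_{ab})$ form a convex set, and each defines a Lorentzian metric for which $\partial_0$ is timelike. With a cutoff equal to $1$ near ${\cal K}$, we extend $g$ to $\R^4$ so that it is Minkowskian outside a compact set. We also extend the components of each $\Theta_j$ with compact support. A compactly supported diffeomorphism of $\R^3$ then moves the label of ${\cal C}_j$ to $x_j=(0,0,2j)$.

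Write the required coframe along ${\cal C}_j$ as $L_j(x^0)\,dx$, with $\det L_j>0$. The matrix $L_j$ is constant for large positive and for large negative $x^0$. Choose a smooth homotopy $L_j(x^0,s)$ of invertible matrices from $I$ at $s=0$ to $L_j(x^0)$ at $s=1$, also independent of $x^0$ for large $|x^0|$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large constant $S$, replace $x$ near $x_j$ by
$$x'=x_j+L_j\!\left(x^0,\ \zeta\!\left(-S^{-1}\log|x-x_j|\right)\right)(x-x_j).$$
This differs from $x$ only where $|x-x_j|\le e^{-S}$. There $\partial x'/\partial x=L_j(x^0,\zeta)+O(1/S)$ and $\partial x'/\partial x^0=O(e^{-S})$. For each $x^0$, the map $x\mapsto x'$ is thus a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. The fibres of $x'$ have velocity $u_0+O(e^{-S})$, and $dx'=L_j(x^0)\,dx$ on ${\cal C}_j$. The chart $(x^0,x')$ has all the stated properties. \hfill$\Box$

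\subsection*{Appendix C: The velocity of the corrugated congruence}

\begin{lemma}\label{lC}
Let $X_0$ and $t$ be as in (\ref{X0}) and (\ref{phase}), and let $v=\beta(H_0,\vartheta)-\beta_0$. As $\delta\to0$, the kernel of $dX_0+v\otimes dt$ is spanned by a vector $u_1+O(\delta)$, uniformly on $B$ and in $\vartheta\in\R$.
\end{lemma}

\paragraph{Proof:}
Below, $c$ and $C$ are positive constants independent of $\delta$ and $\vartheta$. By (\ref{phase}), the conformal normalization of section \ref{SS22} changes $g$ by a factor between $c$ and $C$. We use the normalized metric, and normalize $u_1$ accordingly.

The vectors $v$ and $\beta_0$ lie in $e_0^\perp$. On this plane, $\gamma_0$ and $\Pi:=\gamma_0-\lambda_0I$ have eigenvalues in $[c,C]$, while $c\delta^2\le\lambda_0\le C\delta^2$. Also $dt(u_1)=O(\delta^2)$, and splitting $dt$ along $u_1$ and $u_1^\perp$ gives
$$\beta_0\cdot\gamma_0^{-1}\beta_0=1+dt(u_1)^2 .$$
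In particular, $c\le|\beta_0|\le C$. Since $\Pi^{-1}-\gamma_0^{-1}=\lambda_0\Pi^{-1}\gamma_0^{-1}$, it follows that $\beta_0\cdot\Pi^{-1}\beta_0-1\ge c\delta^2$.

By (\ref{alg}), the form $\Pi+v\otimes\beta_0+\beta_0\otimes v+v\otimes v$ on $e_0^\perp$ equals $n\otimes n$. Its determinant therefore vanishes, which reads
$$(1+\beta_0\cdot\Pi^{-1}v)^2=(\beta_0\cdot\Pi^{-1}\beta_0-1)\;v\cdot\Pi^{-1}v .$$
Thus $v\ne0$ and $|1+\beta_0\cdot\Pi^{-1}v|\ge c\delta|v|$. Replacing $\Pi^{-1}$ by $\gamma_0^{-1}$ changes the left hand side of this inequality by at most $C\delta^2|v|$. For small $\delta$, therefore,
$$|1+\beta_0\cdot\gamma_0^{-1}v|\ge c\delta|v| .$$

Let $\xi\in u_1^\perp$ solve $dX_0(\xi)=v$. Then $g(\xi,\xi)=v\cdot\gamma_0^{-1}v\le C|v|^2$ and $dt(\xi)=\beta_0\cdot\gamma_0^{-1}v$. The kernel is spanned by
$$u_1-\frac{dt(u_1)}{1+dt(\xi)}\,\xi ,$$
and the second term has length at most $C\delta^2|v|/(c\delta|v|)=O(\delta)$. \hfill$\Box$

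\begin{thebibliography}{99}
\bibitem{Born} M. Born, Phys. Z. {\bf 10} (1909) 814.
\bibitem{HN} G. Herglotz, Ann. Phys. (Leipzig) {\bf 31} (1910) 393; F. Noether, ibid. {\bf 31} (1910) 919.
\bibitem{LS} J. Llosa and D. Soler, {\em Reference frames and rigid motions in relativity}, Class. Quantum Grav. {\bf 21} (2004) 3067; arXiv:gr-qc/0305085.
\bibitem{CLS} B. Coll, J. Llosa and D. Soler, {\em Three-dimensional metrics as deformations of a constant curvature metric}, Gen. Rel. Grav. {\bf 34} (2002) 269; arXiv:gr-qc/0104070.
\bibitem{So} D. Soler, {\em Reference frames and rigid motions in relativity: Applications}, arXiv:gr-qc/0511041.
\bibitem{LMS} J. Llosa, A. Molina and D. Soler, {\em A relativistic generalisation of rigid motions}, arXiv:1103.4475.
\bibitem{Ll} J. Llosa, {\em An extension of Poincar\'e group based on generalized Fermi-Walker coordinates}, arXiv:1701.08176.
\bibitem{EMM} R. J. Epp, R. B. Mann and P. L. McGrath, {\em Rigid motion revisited: rigid quasilocal frames}, arXiv:0810.0072.
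\bibitem{NK} J. Nash, {\em $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954) 383; N. H. Kuiper, {\em On $C^1$-isometric imbeddings I}, Indag. Math. {\bf 17} (1955) 545.
\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., {\em $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, arXiv:0905.0370.
\bibitem{Bo} A. Boukholkhal, {\em $C^1$-isometric embeddings of Riemannian spaces in Lorentzian spaces}, arXiv:2407.19333.
\bibitem{Ham} R. S. Hamilton, {\em The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. {\bf 7} (1982) 65.
\bibitem{DY} D. DeTurck and D. Yang, {\em Existence of elastic deformations with prescribed principal strains and triply orthogonal systems}, Duke Math. J. {\bf 51} (1984) 243.
\bibitem{Gr} M. Gromov, {\em Partial Differential Relations}, Springer (1986), \S2.3.
\bibitem{BS} A. N. Bernal and M. S\'anchez, {\em Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Commun. Math. Phys. {\bf 257} (2005) 43.
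\bibitem{Lewy} H. Lewy, {\em An example of a smooth linear partial differential equation without solution}, Ann. of Math. {\bf 66} (1957) 155.
\end{thebibliography}

\end{document}
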